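\documentclass[oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On the foliations in $(\C^n,0)$ that are cuspidal in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and motivation}

Let $\F$ be a germ of codimension one holomorphic foliation in $(\C^n,0)$, $n\geq 3$, generated by an integrable $1$-form
\[
\omega=\omega_\nu+\omega_{\nu+1}+\cdots,\qquad \omega_\nu\not\equiv 0 .
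\]
We ask when $\F$ is the pull-back of a foliation on a surface, so that its transverse analytic invariants are those of dimension two.

For $\nu=1$ the answer is known. If $d\omega(0)\neq 0$, then $\F$ is a cylinder (the Kupka phenomenon). If $\omega_1$ is the differential of a quadratic form of rank at least three, Malgrange's theorem \cite{Ma} gives a first integral. The delicate case is $\omega_1=z\,dz$. In the plane these are the cuspidal foliations $d(v^2+u^k)+A(u)dv$ \cite{SZ}, studied through their projective holonomy by Cerveau and Moussu \cite{CM}. Loray's preparation theorem \cite{L} shows that in any dimension they are given by
\begin{equation}\label{cusp}
d(g^2+f^k)+A(f)\,dg ,
\end{equation}
where $g=z$ is a coordinate. This is the starting point of the classification by Fern\'andez-S\'anchez and Mozo-Fern\'andez \cite{FM}, where $f$ is a monomial, and of the later works \cite{FMN,FMN2,GN}.

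All these papers need a linear part at the origin. In higher multiplicity, Cerveau--Mattei \cite{CMa} and Cerveau--Loray \cite{CL} put conditions on the tangent cone that make the holonomy abelian. On projective manifolds, a conjecture formulated in \cite{CLLPT} asserts that a foliation with no transverse projective structure comes from a surface. Claudon, Loray, Pereira and Touzet \cite{CLPT} proved a version of it for the holonomy of one quasi-projective leaf. Their theorem, which we shall use, gives a map defined on that leaf and not on the ambient space.

Now take in (\ref{cusp}) $k=3$, $\ord A\geq2$, and general homogeneous polynomials $f$, $g$ of degrees $2d$, $3d$. The multiplicity is $6d-1$, but the linear part is non-zero at the singular points outside a set of codimension three. Our objective is to show that this much weaker condition already produces a pull-back.

We work with generalized hypersurfaces, that is, non-dicritical foliations without saddle-nodes. A \emph{transversal type} of $\F$ is its restriction to a plane transverse, at a general point, to a codimension two component of $\Sing\F$. A plane foliation is \emph{non-solvable} if some component of the exceptional divisor of its reduction has non-solvable holonomy. We prove the following, for every $n\geq3$ and every multiplicity $\nu$.
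\begin{enumerate}
\item If a general plane section of $\F$ is non-solvable, then so is one of its transversal types (Theorem \ref{codim}).
\item Suppose that the singular points with zero linear part lie in codimension at least three, and that a general plane section or a transversal type is non-solvable. Then $\F$ is the pull-back, by a holomorphic map, of a foliation on a germ of normal surface (Theorem \ref{main}).
\item If moreover the separatrix is irreducible, then $\F$ is defined by a form (\ref{cusp}) with $f$, $g$ holomorphic (Theorem \ref{irred}).
\end{enumerate}
The hypothesis on the linear part says that the separatrix has at most double points in codimension two. An example shows that (2) fails for triple points. Foliations with solvable holonomy are not treated here.

Section 2 collects what we need about generalized hypersurfaces and groups of germs. In Section 3 we study the exceptional divisor, and map it onto a curve that carries the holonomy. In Section 4 we extend this map off the divisor; the extension plays the role of the Hopf fibration of \cite{CM,FM}. Section 5 contains the main results.

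We write $X$ for a small ball around $0\in\C^n$, which is shrunk when necessary, and $\diff(\C,0)$ for the group of germs of biholomorphisms of $(\C,0)$. If $K$ is a component or a double curve of a normal crossings divisor, $K^\circ$ is $K$ minus the smaller strata.

\section{Generalized hypersurfaces and their holonomy}

A plane foliation is a \emph{generalized curve} if its reduction has no dicritical component and no saddle-node \cite{CLS}. The foliation $\F$ is a \emph{generalized hypersurface} if $\varphi^*\F$ is a generalized curve for every $\varphi:(\C^2,0)\to(\C^n,0)$ with $\varphi^*\omega\not\equiv0$. We assume this from now on.

Then $\F$ has finitely many separatrices $S_i=\{s_i=0\}$. Put $s=\prod s_i$, $S=\bigcup S_i$ and $U=X\setminus S$. By \cite{FM2,FMN}, an embedded resolution $\pi:M\to X$ of $S$ reduces $\F$. Let $E=\pi^{-1}(0)$ and $\Delta=\pi^{-1}(S)=\bigcup\Delta_i$. Near each point of $E$ there are coordinates with $\Delta=\{x_1\cdots x_r=0\}$ in which $\pi^*\F$ is given by
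\begin{equation}\label{simple}
\sum_{i=1}^r\big(\lambda_i+a_i(x_1,\dots,x_r)\big)\frac{dx_i}{x_i},\qquad a_i(0)=0,
\end{equation}
where $\sum n_i\lambda_i\neq0$ for all non-zero $(n_i)\in\N^r$. We take $\pi$ projective and dominating the blow-up of the origin. Over a general point of a codimension two component of $\Sing S$, we take it to be the minimal resolution of the transversal curve, nodes being blown up once.

Let $X_3\subset X$ be a general linear section of dimension three. By Bertini's theorem its strict transform is smooth and transverse to the strata of $\Delta$, so (\ref{simple}) holds on it. Moreover $\pi_1(X_3\setminus S)\to\pi_1(U)$ is an isomorphism \cite{HL}.

We shall use the following facts.
\begin{enumerate}
\item A subgroup $G\subset\diff(\C,0)$ is solvable if and only if its elements tangent to the identity commute. If $G$ is non-solvable, so are its subgroups of finite index, and all of them have the same centralizer, which is finite cyclic (see \cite{CM}). A coordinate $\tau$ on the quotient of $(\C,0)$ by this centralizer will be called \emph{reduced}. The group induced by $G$ on $\tau$ has trivial centralizer: a germ commuting with it lifts to a germ commuting with all the elements of $G$ tangent to the identity, and then with $G$.
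\item \cite{CLPT} If a representation of the fundamental group of a quasi-projective manifold in $\diff(\C,0)$ is not virtually abelian, then, modulo the center of its image, it factors through a morphism to an orbicurve.
\item A plane singularity (\ref{simple}) with periodic holonomy has a holomorphic first integral \cite{MM}. If $\lambda_2/\lambda_1\notin\R_{>0}$, it is linearizable. For $\mu>0$, every germ with multiplier $e^{-2\pi i\mu}$ is the holonomy of $x_1=0$ for some plane singularity (\ref{simple}) with $\lambda_2/\lambda_1=\mu$ \cite{MR,PY}.
\item The negativity lemma \cite[3.39]{KM}: if $A$ is an exceptional real divisor of a projective modification of a normal space and $-A$ is relatively nef, then $A$ is effective and its support contains every fiber that it meets. In particular, a numerically trivial exceptional divisor is zero.
\end{enumerate}

The first lemma is a variant of the extension of fibered conjugations in \cite{MM}.

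\begin{lema}\label{ext}
Consider the plane foliations
\[
\F_1:\ \frac{dx}{x}+(\mu+a(v,x))\frac{dv}{v},\qquad
\F_2:\ \frac{d\sigma}{\sigma}+(\mu'+a'(v,\sigma))\frac{dv}{v},
\]
with $a(0)=a'(0)=0$ and $\mu\notin\Q_{<0}$. Let $\Phi=x^l\cdot(\text{unit})$, $l\geq1$, be holomorphic near $\{x=0,\ v\neq0\}$, and suppose that $(v,\Phi)^*\F_2=\F_1$. If $j=l\mu-\mu'\in\N$, then $\Phi$ extends to the origin as $x^lv^j\cdot(\text{unit})$.
\end{lema}

\begin{proof}
Write $\Phi=x^lv^je^u$ with $u=\sum u_i(v)x^i$. The hypothesis reads
\[
v\,\partial_vu-(\mu+a)\,x\,\partial_xu=l\,a-a'(v,\Phi).
\]
So $vu_0'$ is holomorphic and vanishes at $0$, and $u_0$ is holomorphic. For $i\geq1$, the function $u_i$ is single valued, and by induction $vu_i'-i(\mu+a(v,0))u_i$ is holomorphic. Multiplying $u_i$ by a unit, we remove the term $a(v,0)$. Its Laurent coefficients then satisfy $(m-i\mu)c_m=0$ for $m<0$, so $u_i$ is holomorphic. The series converges uniformly for $|v|=\delta$ and $x$ small, hence for $|v|\leq\delta$ by the maximum principle.
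\end{proof}

The proof works with holomorphic parameters. The second lemma is a local form of Esnault's use of vanishing theorems on cyclic coverings \cite{Es}.

\begin{lema}\label{pure}
Let $\tilde U\to U$ be a connected finite abelian covering, and $\tilde M$ the normalization of $M$ in $\tilde U$.
\begin{enumerate}
\item A class in $H^1(\tilde U,\C)$ with no periods around the divisors lying over the strict transform of $S$ comes from $H^1(\tilde M,\C)$.
\item A class in $H^1(\tilde M,\OO)$ is zero if it vanishes over a neighbourhood of a general point of each codimension two component of $\Sing S$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) The space $\tilde M$ has abelian quotient singularities. The residue divisor of the class is exceptional and homologically trivial, so it is zero.

(2) The direct image of $\OO_{\tilde M}$ on $M$ is a sum of line bundles $\mathcal M$, with $\mathcal M^{-1}$ numerically equivalent to $\sum a_i\Delta_i$, $0\leq a_i<1$. The relative Kawamata--Viehweg theorem \cite{N} gives $R^j\pi_*(K_M\otimes\mathcal M^{-1})=0$ for $j>0$. The sheaf $\pi_*(K_M\otimes\mathcal M^{-1})$ is torsion free of rank one, so it is isomorphic to an ideal $J$ of codimension at least two. By duality, $R^1\pi_*\mathcal M\cong\mathcal{E}xt^2(\OO/J,\OO)$. If $g_1,g_2\in J$ is a regular sequence, this sheaf embeds in $\OO/(g_1,g_2)$. So it has no non-zero section supported in codimension three.
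\end{proof}

Finally we need the logarithmic model of $\F$ (compare \cite{CCo}), in the following form.

\begin{lema}\label{log}
Let $n=3$. There is a multivalued function $t=\prod s_i^{\lambda_i}$ such that $\pi^*(\omega/s)=dt/t+\theta$, where $\theta$ is a section of $\Omega^1_M(\log\Delta)$ that vanishes at every point of $E$.
\end{lema}

\begin{proof}
The forms (\ref{simple}) generate a line subbundle of $\Omega_M^1(\log\Delta)$, which the residue trivializes on each $\Delta_i$. The divisor of its section $\eta=\pi^*(\omega/s)$ is exceptional and numerically trivial, so $\eta$ is a generator. The residue of $\eta$ along $\Delta_i$ takes a constant value $\lambda_i$ on the compact connected set $\Delta_i\cap E$.

On a compact component $\Delta_k$, the form $\eta$ defines a logarithmic connection on the normal bundle, and the residue formula says that $\sum\lambda_i\Delta_i$ is numerically trivial on $\Delta_k$. By the negativity lemma, $\sum\lambda_i\Delta_i$ is the residue divisor of $dt/t$. So $\theta=\eta-dt/t$ has no residues on $E$, and it restricts to closed holomorphic forms on the components of $E$, which agree on the double curves. They are zero because $H^1(E,\C)=H^1(M,\C)=0$.
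\end{proof}

We keep the notation $\lambda_i$ for the residue of $dt/t$ along any $\Delta_i$, and we put $\chi(\gamma)=\exp\int_\gamma dt/t$ for $\gamma\in\pi_1(U)$.

\section{Holonomy and topology of the exceptional divisor}

In this section $n=3$, and we suppose that some component of $E$ has non-solvable holonomy. The \emph{tube} of a subset of $\Delta$ is the complement of $\Delta$ in a regular neighbourhood of it. The tube of $E$ has the homotopy type of $U$.

Let $E_k\subset E$ be a component with non-solvable holonomy. By \cite{CLPT} there is a rational map $f_k$ from $E_k$ to a compact curve $C_k$, with connected general fibers, on which the reduced holonomy is trivial. This map is a morphism. Indeed, at a point of indeterminacy, the local fundamental group of $E_k^\circ$, which is abelian, would give a subgroup of finite index of the reduced holonomy.

Call a double curve $L\subset E_k\cap\Delta_i$ \emph{horizontal} if it dominates $C_k$. Near any other double curve the reduced holonomy is cyclic. Near a horizontal $L$ the holonomy has finite index, and the loop around $L$ has periodic holonomy. So $\F$ has local first integrals along $L^\circ$, and the holonomy of $\Delta_i$ is also non-solvable. The reduced coordinates of $E_k$ and of $\Delta_i$ give the same first integral there, since both are the reduced coordinate of the group acting on a primitive first integral. If $\Delta_i$ is compact, $L$ is horizontal in it too.

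Let $W$ be the union of the compact components reached from the given one by crossing horizontal curves. A non-compact component is \emph{horizontal} if it meets $W$ along a horizontal curve. Let $W^\circ$ be the union of the $E_k^\circ\subset W$ and of their horizontal curves $L^\circ$. The reduced coordinate is a multivalued first integral $\tau$ near $W^\circ$, with monodromy
\[
\rho:\pi_1(W^\circ)\to\diff(\C,0).
\]
Multiply $\omega$ by a constant so that $\lambda_i$ is the order of $\tau$ along $\Delta_i$, for the components of $W$ and the horizontal ones. By Lemma \ref{log}, the linear part of $\rho$ is $\chi$.

\begin{prop}\label{psi}
There are a compact curve $T$ and a morphism $\psi:E\to T$ with connected fibers, which is constant on the components not in $W$ and is $f_k$ followed by a finite map on each $E_k\subset W$. Outside finitely many fibers, $\rho=\rho_0\circ\psi_*$ for some representation $\rho_0$.
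\end{prop}

\begin{proof}
The horizontal curves joining components of $W$ define correspondences between the $C_k$. We first show that the equivalence relation they generate has finite classes. It suffices to find non-constant meromorphic functions on the $C_k$ that agree under the correspondences.

For a $\Q$-linear map $\ell:\C\to\Q$ with $\ell(1)=0$ and all $\ell(\lambda_i)\in\Z$, put $y_\ell=\prod s_i^{\ell(\lambda_i)}$. Its order along any $\Delta_i$ is $\ell(\lambda_i)$. So it is a unit near $W^\circ$, and it is constant on the general fibers of each $f_k$. If some $y_\ell$ is non-constant on $W^\circ$, we are done.

Otherwise $\chi$ has finite image on $\pi_1(W^\circ)$. We may replace $W^\circ$ by a finite covering, and the $C_k$ by the corresponding Stein factorizations. So we suppose that $\rho$ is tangent to the identity.

Choose $r$ such that the groups of $r$-jets $G_k=j^r\rho(\pi_1(E_k^\circ))$ are not abelian. They are nilpotent and torsion free. Hence $V_k=\mathrm{Hom}(G_k,\Q)$ has dimension at least two, and it does not change on passing to subgroups of finite index. It is a subspace of the first cohomology of a Zariski open subset of $C_k$. Let $V_k'$ be the mixed Hodge substructure that it generates. The space $F^1V'_k$ consists of logarithmic forms on $C_k$. The correspondences identify the $V_k$, and so the $V'_k$. A cycle of correspondences acts through conjugation by a germ tangent to the identity. So it acts unipotently on $V_k$, and then on $V'_k$. There are two cases.

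If $\dim F^1V'_k\geq2$, there are independent forms $\alpha,\beta$ such that the cycles fix $\alpha$ and add multiples of $\alpha$ to $\beta$. The function $d(\beta/\alpha)/\alpha$ is invariant. It is not constant, because $\alpha$ is not exact.

If $\dim F^1V'_k=1$, then $V_k=V_k'$ has weight one and is spanned over $\C$ by $\alpha$ and $\bar\alpha$, where $\alpha$ is an invariant holomorphic form whose periods on $C_k$ form a lattice. The cup product of $\alpha$ and $\bar\alpha$ vanishes in the cohomology of the non-abelian nilpotent group $G_k$, but not on $C_k$. So $\rho$ has non-trivial local monodromy at some points of $C_k$. This monodromy has infinite order, so the correspondences preserve these points. The values of $\int\alpha$ at them form a non-empty discrete subset of $\C$, invariant under all the periods of $\alpha$ on $W^\circ$. These periods therefore form a lattice, and we take the function $\wp(\int\alpha)$.

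Let $T$ be the quotient curve and $\psi:W\to T$ the induced map. Its general fiber is a connected nodal curve in $W^\circ$, and $\rho$ is trivial on each of its components. So, on the fiber, $\rho$ factors through the fundamental group of the dual graph. A subgroup of finite index of the reduced holonomy of $E_k$ comes from loops that act trivially on this graph, and it centralizes the image of the fiber. That image is then trivial, which gives $\rho_0$.

Finally, let $K$ be a connected component of the union of the components of $E$ not in $W$. The set $\psi(K\cap W)$ is finite. Suppose that it contains two points $q\neq q'$. Take a continuous real function $b$ on $T$, equal to $0$ at $q$ and to $1$ outside a small disc. Then $e^{2\pi ib\circ\psi}$ extends by $1$ to $E$. It has degree one on a loop going from $\psi^{-1}(q)$ to $\psi^{-1}(q')$ in $W$ and returning in $K$. This contradicts $H^1(E,\Z)=0$. So $\psi$ extends to $K$ as a constant.
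\end{proof}

\begin{lema}\label{neg}
Let $A$ be an effective real divisor with $E\subset\mathrm{Supp}\,A\subset\Delta$. If $A\cdot C=0$ for every component $C$ of a general fiber of $\psi$, then $A$ contains a horizontal non-compact component.
\end{lema}

\begin{proof}
Let $B$ be an exceptional divisor with $-B$ relatively ample. It is effective and contains $E$. Let $A'$, $B'$ be the parts of $A$, $B$ supported on $W$. If the conclusion fails, then $A'\cdot C=0$, while $B'\cdot C\leq B\cdot C<0$. Take the least $\mu>0$ with $\mu B'\geq A'$. Some $E_k\subset W$ does not appear in $\mu B'-A'$. For $C\subset E_k$ we get $0\leq(\mu B'-A')\cdot C<0$, a contradiction.
\end{proof}

The space $H^2(E,\R)=H^2(M,\R)$ is spanned by the exceptional divisors, and the curves contracted by $\pi$ specialize to effective cycles in $E$. The negativity lemma then gives:
\begin{equation}\label{nef}
\parbox{0.85\textwidth}{a non-zero class in $H^2(E,\R)$ that is non-negative on all curves is the class of $-A$, where $A$ is effective, exceptional, and contains $E$.}
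\end{equation}
We say that a curve $\Gamma\subset\Sing S$ is a \emph{base curve} if a horizontal exceptional component lies over it.

\begin{teo}\label{codim}
There is a base curve, and its transversal type is non-solvable. Consequently, if a general plane section of a generalized hypersurface in $(\C^n,0)$ is non-solvable, so is one of its transversal types.
\end{teo}

\begin{proof}
Apply (\ref{nef}) and Lemma \ref{neg} to the class of a fiber of $\psi$. We get a horizontal exceptional component $\Delta_i$, whose holonomy is non-solvable. The group $\pi_1(\Delta_i^\circ)$ is an extension of $\Z$ by the group of a connected component of a general fiber over the base curve. So this fiber has non-solvable holonomy too. For the last assertion, take the plane inside $X_3$. Each component of its exceptional curve lies in a compact component of the divisor of $X_3$, with a larger holonomy group.
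\end{proof}

\emph{From now on we assume that $S$ has at most double points outside codimension three.} A generalized curve has multiplicity one less than its separatrix \cite{CLS}, so this is the condition on the linear part stated in the introduction.

Along a curve $\Gamma\subset\Sing S$, away from $0$, the surface $S$ is locally a cylinder over $v^2=u^k$. The image in $\pi_1(U)$ of the local fundamental group at such a point is the \emph{local group} of $\Gamma$. For $k\geq3$, let $D\cong\PP^1$ be the last exceptional curve of the resolution of $v^2=u^k$, and $\Delta_\Gamma$ the component swept out by $D$. The other exceptional curves, and the one over a node, carry at most two singular points.

The curve $D$ is also the exceptional curve of the weighted blow-up. In this blow-up each $p\in D$ has an orbifold chart $(w,x)$, of order $d_p$, in which $D=\{x=0\}$. There are two kinds of points:
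\begin{itemize}
\item \emph{branch points}, where $d_p=1$, and $w=0$ is a branch of $S$, whose residue we denote by $\lambda_p$;
\item \emph{free points}, where $S$ is absent and the foliation is regular in the chart.
\end{itemize}
We call \emph{marked} the branch points and the points with $d_p>1$. There are three of them. For $k$ odd they are one branch point and two free points of orders $2$ and $k$. For $k$ even they are two branch points and one free point of order $k/2$.

\begin{lema}\label{central}
Let $k\geq 3$. There is a morphism $\kappa:\Delta_\Gamma\to\PP^1$, non-constant on the fibers $D$, that maps one component $L_\Gamma$ of $\Delta_\Gamma\cap E$ isomorphically and contracts the others. The tube of $L_\Gamma^\circ$ carries the local group of $\Gamma$ and the holonomy of $\Delta_\Gamma$. Near the other components the holonomy is solvable.
\end{lema}

\begin{proof}
Over $\Gamma\setminus\{0\}$ we have a bundle of lines with three marked points. So $\Delta_\Gamma$ is bimeromorphic to $(\PP^1\times\text{disc})/G$, with $G$ finite cyclic. Let $\kappa$ be the projection to $\PP^1/G$. As for $f_k$, it has no indeterminacy, because the local fundamental groups of $\Delta_\Gamma^\circ$ are abelian and $\pi_1(D^\circ)$ is free of rank two. Let $L_\Gamma$ be the strict transform of the special fiber. Loops in $D^\circ$ can be pushed into a neighbourhood of $L_\Gamma^\circ$, and the local group is generated by the tube of $D^\circ$. Loops near a contracted component give a virtually abelian subgroup of $\pi_1(\Delta_\Gamma^\circ)$.
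\end{proof}

This lemma does not use $W$. If the transversal type along $\Gamma$ is non-solvable, then the holonomy of $\Delta_\Gamma$ near $L_\Gamma$ is non-solvable. The loop around $L_\Gamma$ is central in it, hence periodic. So there are first integrals along $L_\Gamma^\circ$, and the compact component containing $L_\Gamma$ has non-solvable holonomy. Thus the assumption of this section also holds when a transversal type is non-solvable.

If $\Gamma$ is a base curve, then $k\geq3$, the horizontal component over it is $\Delta_\Gamma$, and $L_\Gamma\subset W$. We extend $\psi$ to $\Delta_\Gamma$ by means of $\kappa$. It restricts to a finite map $\psi:D\to T$, so $T\cong\PP^1$.

Choose a finite set $Q\subset T$ containing the critical values of all these maps and the images of the non-horizontal double curves and of the triple points. Let $T^*$ be the complement of small discs around the points of $Q$, and $W^*=E\cap\psi^{-1}(T^*)$. Up to homotopy, $U$ is the union of the tube $U^*$ of $W^*$ and of connected \emph{pieces} $P_q$, $q\in Q$, which are the tubes over the discs. They are glued along connected boundaries $\partial P_q$. The local group of a base curve is carried by $U^*$. The local group of any other singular curve is carried by one piece, because the exceptional components over it meet $E$ in a connected set on which $\psi$ is constant.

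\begin{prop}\label{lef}
\begin{enumerate}
\item The loop around each $S_i$ is conjugate to a loop in $U^*$. In particular $H_1(U^*,\Z)\to H_1(U,\Z)$ is onto.
\item Let $\tilde U\to U$ be a connected finite abelian covering. A class in $H^1(\tilde U,\Q)$ that vanishes over $U^*$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{neg} applied to $\pi^*S_i$, either the strict transform of $S_i$ is horizontal or $S_i$ contains a base curve.

(2) By (1) and Lemma \ref{pure}, the class comes from $H^1(\tilde M,\Q)=H^1(\tilde E,\Q)$, where $\tilde E$ is the preimage of $E$. It belongs to the mixed Hodge substructure $K$ of the classes that vanish on all the components of $\tilde E$ lying over $W$. Suppose that $K$ contains a class $\beta\neq0$.

The image of $\beta$ in $H^1(\tilde M,\OO)$ is not zero. Otherwise $\beta$ would give the periods of a multivalued holomorphic function. Its imaginary part would be single valued, hence constant on $\tilde E$, and the periods would vanish. By Lemma \ref{pure}, $\beta$ is non-zero over a general point of some singular curve $\Gamma$. This is not a curve of nodes, over which the fibers of $\tilde M$ are disjoint smooth rational curves. By Lemma \ref{central}, $\beta$ is non-zero on some component of $\tilde E$.

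The components of $\tilde E$ have quotient singularities, so their $H^1$ has weight one. Therefore some $\alpha\in F^1K$ restricts to holomorphic forms on them, not all zero. The sum of the Galois conjugates of $i\,\alpha\cup\bar\alpha$ descends to a non-zero class on $M$. This class is non-negative on the curves of $E$ and zero on those of $W$. By (\ref{nef}) and Lemma \ref{neg}, it equals $-A$, where $A$ is exceptional and contains $\Delta_{\Gamma'}$ for some base curve $\Gamma'$. Then $A$ has non-zero degree on some curve over a general point of $\Gamma'$. But $\alpha$ vanishes over that point, by Lemma \ref{central} and because $L_{\Gamma'}\subset W$. This contradiction shows that $K=0$.
\end{proof}

Let $\gamma_q$ be the loop around $q\in Q$, let $h_q=\rho_0(\gamma_q)$, and let $m_q\leq\infty$ be the order of $h_q$. Denote by $\pi_T$ the quotient of $\pi_1(T^*)$ by the relations $\gamma_q^{m_q}=1$ for $m_q<\infty$.

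\begin{prop}\label{Psi}
The map $\psi_*:\pi_1(U^*)\to\pi_T$ extends to a homomorphism $\Psi:\pi_1(U)\to\pi_T$ that sends $\pi_1(P_q)$ into the group generated by $\gamma_q$.
\end{prop}

\begin{proof}
Write $P=P_q$, and let $\nu_q:\pi_1(\partial P)\to\Z$ be the winding number around $q$. By van Kampen's theorem it suffices to extend $\nu_q$ to $\pi_1(P)$, modulo $m_q$ if this is finite. By Proposition \ref{lef} and the Mayer--Vietoris sequence, $H_1(\partial P,\Z)\to H_1(P,\Z)$ is onto. On $\partial P$ we have $\chi=h_q'(0)^{\nu_q}$, so $\chi(\pi_1(P))$ is generated by $h_q'(0)$. If this number has order $m_q$, finite or not, then $\chi$ gives the extension.

There remains the case where $h_q'(0)$ is a root of unity and $m_q=\infty$. The periods of $dt/t$ on $P$ then lie in $2\pi i\Q$. So the residues along the components that meet the piece are rational, and they are positive by (\ref{simple}) and connectedness. Thus a power of $t$ defines a Milnor fibration of $P$, with quasi-unipotent monodromy \cite{Cl}. Let $\Pi\subset\pi_1(P)$ and $\Pi_\partial\subset\pi_1(\partial P)$ be the kernels of the period map. The group $\Pi$ is the fundamental group of a component of the Milnor fiber. We claim that
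\begin{equation}\label{onto}
H_1(\Pi_\partial,\Q)\to H_1(\Pi,\Q)\quad\text{is onto.}
\end{equation}

Take a $\Q$-linear projection $\ell:\C\to\Q$. The function $\prod s_i^{\ell(\lambda_i)/N}$ defines a finite cyclic covering of $U$, which over $P$ is the one defined by $t^{1/N}$. Choose $N$ so that the monodromy of the Milnor fibration of this covering is unipotent. By Proposition \ref{lef}(2) and Mayer--Vietoris, the boundary of each component over $P$ carries all its rational first homology. By the Wang sequence, the map (\ref{onto}) is onto on the coinvariants of the monodromy. As the monodromy is unipotent, the claim follows.

Now we use the foliation. Remove from $P$ fixed neighbourhoods of the non-compact components of $\Delta$; this does not change its homotopy type. On what remains, Lemma \ref{log} gives $|\theta|\leq C|t|^{2\eps}$ for some $\eps>0$, in a metric on the logarithmic tangent bundle. In suitable local coordinates $\log x_i$, the fiber $t=\delta$ is an affine subspace on which the real parts are $O(|\log\delta|)$. So a given loop, or homotopy of loops, in the Milnor fiber is realized in $t=\delta$ by loops of length $O(|\log\delta|)$ as $\delta\to0^+$. These loops lift to the leaves.

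Each $\gamma\in\Pi$ thus has a holonomy $h_{\gamma,\delta}$, which we write in the coordinate $\log(t/\delta)$ on a transversal to $W^\circ$. On any fixed disc it is defined for small $\delta$, it is compatible with the product of loops, and $h_{\gamma,\delta}-\mathrm{id}=O(\delta^{\eps})$. Let $\Pi_c$ be the normal subgroup of the $\gamma$ with $h_{\gamma,\delta}-\mathrm{id}=O(\delta^c)$ on every disc. Cauchy's estimates give $[\Pi_c,\Pi_{c'}]\subset\Pi_{c+c'}$, as in Zassenhaus' lemma. Since $\Pi=\Pi_\eps$, each $\Pi/\Pi_c$ is nilpotent.

For $\gamma\in\Pi_\partial$, the holonomy is given by $h_q^{\pm\nu_q(\gamma)}$. If $\nu_q(\gamma)\neq0$, this germ is tangent to the identity to a fixed finite order. So for large $c$ the image of $\Pi_\partial$ in $\Pi/\Pi_c$ is $\nu_q(\Pi_\partial)\cong\Z$. By (\ref{onto}) it has finite index in this finitely generated nilpotent group. Hence $\nu_q$ extends to a homomorphism $\Pi\to\Q$. The extension is unique, so it is invariant under conjugation by $\pi_1(\partial P)$. We have $\pi_1(P)=\Pi\rtimes\Z$, with $\Z$ generated by a loop in $\partial P$. Therefore $\nu_q$ extends to $\pi_1(P)$. Its values are integers, because $\partial P$ carries $H_1(P,\Z)$.
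\end{proof}

\section{Construction of a Hopf fibration}

We return to dimension $n$. The objects of Section 3 are those of $X_3$, and $\Psi$ is defined on $\pi_1(U)=\pi_1(X_3\setminus S)$. The letter $D$ always denotes the curve over a general point of a base curve, and $e_p$ is the ramification index of $\psi:D\to T$ at $p$. A point $q\in T$ is \emph{special} if $m_q>1$. At a free point $p$ over $q$ the foliation is regular in the chart, so
\begin{equation}\label{div}
m_q\ \text{ is finite and divides }\ e_pd_p .
\end{equation}
Hence $\psi$ induces a homomorphism $\pi_1(D^\circ)\to\pi_T$, with image of finite index.

Let $\alpha\neq0$ be a square integrable multivalued holomorphic form on $T\setminus Q$, whose monodromy is a character of $\pi_T$ of finite order. In a coordinate $\xi$ centered at $p\in D$ we have $\psi^*\alpha=\xi^{b_p-1}(\text{unit})\,d\xi$, with $b_p>0$. By (\ref{div}), $b_p$ is an integer at unmarked points. As $\sum(b_p-1)=-2$ and there are only three marked points,
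\begin{equation}\label{exp}
b_p=1\ \text{ at unmarked points},\qquad 0<b_p<1\ \text{ at marked points.}
\end{equation}

\begin{lema}
There are exactly three special points $q_1,q_2,q_3$.
\end{lema}

\begin{proof}
Let $r$ be their number. The group $\pi_T$ is not solvable, so $r\geq3$ and the orders are not $(2,2,\infty)$. There is then a character $\chi'$ of $\pi_T$, of finite order, that is non-trivial at three special points at least, and at all those of finite order. Indeed, if all the $m_q$ are finite we take the linear part of $\rho_0$, and otherwise $\pi_T$ is a free product of cyclic groups. The space $H^1(\pi_T,\chi')$ has dimension $r-2$, and one of $\chi'^{\pm1}$ is the monodromy of a form $\alpha$ as above. By (\ref{exp}), $\psi^*\chi'$ is not trivial, so $H^1(D^\circ,\psi^*\chi')$ has dimension one. The first space injects into the second, so $r=3$.
\end{proof}

Take a coordinate $y$ on $T$, finite at the special points. Call \emph{admissible} the Schwarz--Christoffel forms
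\[
\alpha=\prod_{q\ \text{special}}(y-q)^{a_q-1}dy,\qquad a_q\in\Q_{>0},\quad\sum a_q=1,
\]
such that $m_qa_q\in\Z$ whenever $m_q$ is finite. Over a special point $q$ we have $b_p=e_pa_q$. Over the other points $b_p=e_p$, so by (\ref{exp}) the marked points lie over special points.

\begin{prop}\label{z}
Let $z_0$ be a primitive of an admissible form. There is a multivalued holomorphic function $z$ on $U$, locally bounded on $M$, whose monodromy is that of $z_0$ composed with $\Psi$. It equals $z_0\circ\psi$ on $W^*$ and on the curves $D$.
\end{prop}

\begin{proof}
The monodromy of $z_0$, composed with $\Psi$, is an affine representation of $\pi_1(U)$ with finite linear part. On the cyclic covering $\tilde U$ that kills the linear part, it becomes a class $\beta\in H^1(\tilde U,\C)$. Each $\gamma_q$ acts on $z_0$ by a rotation of finite order, so $\beta$ vanishes over the pieces. By Lemma \ref{pure}(1) it extends to $\tilde M$.

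Over a general point of a singular curve that is not a base curve, $\beta$ is zero. Over a general point of a base curve, it gives the periods of $z_0\circ\psi$ composed with the weighted projection onto $D$. This function is locally bounded, so it is holomorphic on $\tilde M$. By Lemma \ref{pure}(2) the image of $\beta$ in $H^1(\tilde M,\OO)$ is zero. So $\beta$ gives the periods of a multivalued holomorphic function on $\tilde M$. Averaging it over the Galois group we obtain $z$.

The function $z$ has no monodromy around the components of $W$ and the horizontal ones, so it extends to their general points. On each $E_k\subset W$ and each $D$, a power of $z-z_0\circ\psi$ is single valued and bounded, hence constant. On $D$ the constant is zero, because the linear monodromy is not trivial, by (\ref{exp}). By continuity the difference vanishes on $L_\Gamma$. Crossing horizontal curves, it vanishes on all of $W^*$.
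\end{proof}

Let $q$ be special, and $z_q=z_0(q)$ the value fixed by the monodromy of $P_q$. At a branch point $p$ over $q$, the function $z-z_q$ is bounded and has monodromy $e^{2\pi ib_p}$ around $w=0$, with $0<b_p<1$. So it is $w^{b_p}$ times a holomorphic function. Restricting to $D$ we see that
\begin{equation}\label{branch}
z-z_q=w^{b_p}\cdot(\text{unit}).
\end{equation}
At the free points we need a good choice of $\alpha$. Let $I$ be the set of special points that have a free preimage in some $D$.

\begin{lema}\label{choice}
The set $I$ has at most two elements, and there is an admissible form with $a_q=1/m_q$ for all $q\in I$.
\end{lema}

\begin{proof}
If some $m_q$ is infinite, then $q\notin I$. In this case we can take $a_{q'}=1/m_{q'}$ at all the points $q'$ of finite order, as the orders are not $(2,2,\infty)$.

Suppose that all the $m_q$ are finite. The linear part of $\rho_0$ defines a cyclic covering of $T$, with ramification indices $m_q$. Its genus is at least two, as $\rho_0$ is non-solvable. Its holomorphic forms have a basis of eigenforms, and these are admissible. The canonical system has no base point, so for each $q$ some admissible form has $a_q=1/m_q$. Say that $q$ is \emph{forced} if all of them do. Two exponents determine the form, so at most one point is forced. It is now enough to show that $I$ contains at most one point that is not forced.

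If a free point $p$ over $q$ has $d_p\leq2$, then $q$ is forced. Indeed, $d_pb_p$ is an integer by (\ref{div}), so it is $1$ by (\ref{exp}), and $a_q=1/(e_pd_p)\leq1/m_q$.

Let $q\neq q'$ be points of $I$, and take any $z$ as in Proposition \ref{z}. A power of $z-z_q$ is holomorphic near $\psi^{-1}(q)$. Its zeros in $P_q$ stay away from $\partial P_q$, and there are such zeros near a free point over $q$. They therefore define a germ of surface $Z_q\subset X_3$. The germs $Z_q$ and $Z_{q'}$ have a curve in common. The fiber of $\pi$ over its general point reaches two different pieces, so it is a base curve. The strict transforms of $Z_q$ and $Z_{q'}$ in the weighted blow-up meet $D$ at points over $q$ and $q'$, which are free by (\ref{branch}). At most one point of $D$ has $d_p>2$. So $q$ or $q'$ is forced.
\end{proof}

\begin{prop}\label{hopf}
The map $\psi$ extends to a holomorphic map $y$ with values in $T$, defined near $W^*$ in $M$ and near the curves $D$ in the weighted blow-ups. At a point $p\in D$ over a special point $q$,
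\[
y-q=w^{e_p}\cdot(\text{unit})\quad\text{or}\quad y-q=\zeta^{m_q},
\]
according as $p$ is a branch point or a free point. Here $\zeta$ is holomorphic in the chart.
\end{prop}

\begin{proof}
Take the form of Lemma \ref{choice}. It has no zeros, so $z_0$ is locally invertible away from the special points. We put $y=z_0^{-1}\circ z$, with the determination that is close to $\psi$. This is single valued, because the monodromies of $z$ and $z_0\circ\psi$ agree. Near $q$, the function $(z_0-z_q)^{1/a_q}$ is a coordinate on $T$. At a branch point we conclude by (\ref{branch}). At a free point, $z$ is holomorphic in the chart and $1/a_q=m_q$.
\end{proof}

\section{Classification of the foliations}

We can now prove the main result.

\begin{teo}\label{main}
Let $\F$ be a generalized hypersurface in $(\C^n,0)$, $n\geq3$, whose singular points with zero linear part lie in codimension at least three. Suppose that a transversal type or a general plane section of $\F$ is non-solvable. Then there are a germ of normal surface $(Y,0)$, a foliation $\G$ on it, and a holomorphic map $\varphi:(\C^n,0)\to(Y,0)$ of generic rank two, such that $\F=\varphi^*\G$.
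\end{teo}

\begin{proof}
Under either hypothesis the results of Sections 3 and 4 apply.

\emph{The indices.} For $q\in I$ put $\Lambda_q=0$. If $q$ is special and not in $I$, all the points $p$ over $q$, in all the curves $D$, are branch points. We have $e^{2\pi i\lambda_p}=h_q'(0)^{e_p}$, so the numbers $\lambda_p/e_p$ differ by rationals. Let $\Lambda_q$ be the one with least real part. Let $\lambda_D>0$ be the order of $\tau$ along $D$. By (\ref{simple}), a rational $\lambda_p$ is positive. We claim that
\begin{equation}\label{pos}
\Lambda_{q_1}+\Lambda_{q_2}+\Lambda_{q_3}>0 .
\end{equation}
If all the $h_q'(0)$ are roots of unity, then $\Lambda_q>0$ for $q\notin I$, and such a $q$ exists by Lemma \ref{choice}.

Otherwise two of the multipliers, say at $q_1$ and $q_2$, have infinite order. Each $D$ then has one branch point over $q_1$ and one over $q_2$, both totally ramified, and $q_3\in I$. By Proposition \ref{Psi}, the index $e_p$ at a branch point depends only on the component of $S\cap X_3$ through $p$. Take components $S_1$, $S_2$ that realize $\Lambda_{q_1}$, $\Lambda_{q_2}$. They have a curve in common. It is a base curve, since their strict transforms meet $E$ in different fibers of $\psi$. If its type is $v^2=u^k$, then
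\[
\lambda_D=\frac k2(\lambda_1+\lambda_2)=\frac k2\,\deg(\psi|_D)\,(\Lambda_{q_1}+\Lambda_{q_2}),
\]
which proves (\ref{pos}).

\emph{The surface.} Let $\Sigma^*$ be the suspension of $\rho_0$, a germ of foliated surface along $T\setminus\{q_1,q_2,q_3\}$. Let $N$ be a common multiple of all the $e_pd_p$. Near a special point $q$ put $y-q=v^N$. There is a foliation
\[
\G_q:\quad\frac{d\sigma}{\sigma}+\big(N\Lambda_q+a'(v,\sigma)\big)\frac{dv}{v},\qquad a'(0)=0,
\]
whose local first integrals have monodromy $h_q^N$. If $\Lambda_q=0$, then $h_q^N=\mathrm{id}$ and we take $a'=0$. If $\Lambda_q>0$, this is the realization theorem recalled in Section 2. In the other cases $h_q^N$ is linearizable, as the singularity at a branch point over $q$ is, and we take $a'=0$ again.

Along $\{\sigma=0,\ v\neq0\}$ we identify $\G_q$ with the pull-back of $\Sigma^*$. By Lemma \ref{ext}, the covering transformations extend to the origin. We glue the three quotients to $\Sigma^*$ and obtain a normal foliated surface $\Sigma$ containing $T$ as an invariant curve. The Camacho--Sad formula gives $T\cdot T=-\sum\Lambda_q$, which is negative by (\ref{pos}). By Grauert's criterion $T$ can be contracted. This defines $(Y,0)$ and $\G$.

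\emph{The map near the divisor.} The pair $(y,\tau)$ is a holomorphic map $\varphi$ to $\Sigma^*$, of generic rank two, that pulls $\G$ back to $\F$. It is defined near $W^*$, and near the points of the curves $D$ that are not over special points. Let $p\in D$ lie over a special point $q$.

If $p$ is free, then $\Sigma$ is locally the quotient of the $(\zeta,\tau)$-plane by a cyclic group of order $m_q$. Both $\zeta$ and $\tau$ are holomorphic in the chart at $p$, so $\varphi$ extends.

If $p$ is a branch point, Proposition \ref{hopf} allows us to choose $w$ so that $y-q=w^{e_p}$. Put $w=v^{N/e_p}$ and apply Lemma \ref{ext}, with the coordinates along $\Sing S$ as parameters, and with
\[
l=\lambda_D,\qquad\mu=\frac{N\lambda_p}{e_p\lambda_D},\qquad\mu'=N\Lambda_q .
\]
The exponent $j=N(\lambda_p/e_p-\Lambda_q)$ is a non-negative integer, by the choice of $\Lambda_q$. So $\varphi$ extends to $p$.

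As a map to $Y$, $\varphi$ is constant on $D$. It therefore descends to a neighbourhood in $X$ of each punctured base curve.

\emph{Extension to the origin.} Take a general $c\in T^*$. In the strict transform of $X_3$, the equation $y=c$ defines a closed surface near the compact curve $E\cap\psi^{-1}(c)$. Its image is a germ of surface $H\subset X_3$. A point of $H\setminus\{0\}$ either lies on a base curve, or is the image of a point close to $W^*$ where $\pi$ is a local isomorphism. So $\varphi$ is holomorphic in a neighbourhood of $H\setminus\{0\}$ in $X$.

The surface $H$ is a hypersurface of $X_3$, so it is the zero set of $n-2$ functions on $X$. Complete them to a finite map $(X,0)\to(\C^{n-2}\times\C^2,0)$. The direct image of $\OO_X$ is free. Embed $Y$ in an affine space and write the components of $\varphi$ in a basis of this direct image. The coefficients are holomorphic near $\{0\}\times(\C^2\setminus\{0\})$, so they extend to the origin by Hartogs' theorem. The extended map takes values in $Y$ and satisfies $\varphi^*\G=\F$, by analytic continuation. Its limit at the origin along $H$ is $0$.
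\end{proof}

By Lemma \ref{ext}, the pair $(Y,\G)$ depends only on the conjugacy class of $(h_{q_1},h_{q_2})$ and on the three numbers $\Lambda_q$. So, as for the cuspidal foliations of \cite{CM,FM}, the functional invariants of $\G$ are carried by two germs of diffeomorphisms. When the separatrix is irreducible we recover the form (\ref{cusp}).

\begin{teo}\label{irred}
In the situation of Theorem \ref{main}, suppose that $S$ is irreducible. Then $\F$ is defined by
\[
d(g^2+f^k)+A(f)\,dg
\]
for some holomorphic germs $f,g:(\C^n,0)\to(\C,0)$, some integer $k$ and some $A\in\C\{u\}$.
\end{teo}

\begin{proof}
The surface $S\cap X_3$ is irreducible, since $H_1(X_3\setminus S,\Z)=H_1(U,\Z)=\Z$. So all the branch points lie over one special point $q$. The other two special points belong to $I$, hence $q\notin I$. At a branch point that realizes $\Lambda_q$ we have $j=0$, so $\varphi$ is not constant on $S$. A hypersurface contained in $\varphi^{-1}(0)$ would meet $H\setminus\{0\}$, and near this set $\varphi^{-1}(0)\subset S$. Thus $\varphi^{-1}(0)$ has codimension two.

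The restriction of $\varphi$ to a general plane is then finite, so $Y\setminus\{0\}$ has finite local fundamental group. By Mumford's theorem \cite{Mu}, its universal covering is a punctured smooth germ. As $X\setminus\varphi^{-1}(0)$ is simply connected, $\varphi$ lifts. So we may take $Y=(\C^2,0)$. Let $\omega_0$ be a generator of $\G$.

Suppose that $\varphi^*\omega_0$ vanishes on a hypersurface. At its general point, a local submersive first integral of $\G$ composed with $\varphi$ is critical along the hypersurface, hence constant on it. So the hypersurface is invariant, and it is $S$. The image of a plane section of $S$ contains an irreducible separatrix $R=0$ of $\G$. Its preimage is invariant, so $R\circ\varphi=s^e$ for a suitable equation $s$ of $S$, and $e\geq2$. Then $\varphi$ factors through the normal surface $\{w^e=R\}$. Lifting again to $(\C^2,0)$, we obtain a map of smaller degree on a general plane. After finitely many steps $\varphi^*\omega_0$ has no zero in codimension one, so it is $\omega$ up to a unit.

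At a general point of $\varphi^{-1}(0)$ the form $\omega$ has order at most one. Hence so has $\omega_0$. The foliation $\G$ is still non-solvable, as we have only replaced it by finite pull-backs. So its linear part is nilpotent and non-zero. By \cite{SZ,L} we can take $\omega_0=d(v^2+u^k)+A(u)dv$, and we put $\varphi=(f,g)$.
\end{proof}

We finish by showing that double points cannot be replaced by triple points in Theorem \ref{main}. In $\C^3$ put
\[
y=\frac{x_1^2-x_2^2}{x_1^2-x_3^2},\qquad\sigma=(x_1-x_2)(x_2-x_3)(x_3-x_1),
\]
and let $\F$ be defined by
\[
\frac{d\sigma}{\sigma}+a_1(\sigma)\frac{dy}{y}+a_2(\sigma)\frac{dy}{y-1}.
\]
We take $a_1,a_2\in\C\{\sigma\}$ general, so that the holonomy of $\sigma=0$ in the $(y,\sigma)$-plane is non-solvable and $1$, $\mu_1=a_1(0)$, $\mu_2=a_2(0)$ are independent over $\Q$. Put $\mu_3=-\mu_1-\mu_2$.

The separatrices are the six planes $x_i=\pm x_j$, which meet along three double lines and four triple lines. Blow up the origin and then the triple lines. The residues along the exceptional components are positive integers. The residues along the two planes of each singular fiber of $y$ are $\mu_i$ and $\mu_i+1$. So all the singularities are as in (\ref{simple}), and $\F$ is a generalized hypersurface with non-solvable transversal types.

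Suppose that $\F=\varphi^*\G$, with $\varphi:(\C^3,0)\to(Y,0)$ holomorphic of generic rank two. Among the pairs $u_1,u_2$ of pull-backs of functions on $Y$ vanishing at $0$, with $du_1\wedge du_2\neq0$, take one that minimizes $\ord(du_1\wedge du_2)-\ord u_1-\ord u_2$. The initial forms $R_1,R_2$ of $u_1,u_2$ are algebraically independent. Otherwise $R_1^a=cR_2^b$, and replacing $u_2$ by $u_1^a-cu_2^b$ would lower the minimum.

Taking initial parts in $\omega\wedge du_1\wedge du_2=0$, we see that $d\sigma/\sigma+\mu_1dy/y+\mu_2dy/(y-1)$ vanishes on the general fibers of $(R_1,R_2)$. These are algebraic curves, and the residues of this form show that $\sigma$ and $y$ are constant on their components. The general fiber of $(y,\sigma)$ is irreducible, so $R_i=\sigma^{k_i}r_i(y)$ with $r_i$ rational. Every fiber of $y$ has a component on which $\sigma$ does not vanish identically, so $r_i$ has no pole and is constant. This contradicts the independence of $R_1$ and $R_2$. Thus $\F$, which is a meromorphic pull-back by construction, is not the holomorphic pull-back of a foliation on any germ of surface.

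\end{document}
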